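\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{\mathbb{R}}
\def\nl{\newline}
\def\bo{\hfill$\Box$\medskip}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\Large {\bf A short proof of the mean value theorem\\[3pt] for general Dirichlet series}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f(s)=\sum_j a_jn_j^{-s}$ have positive coefficients with $\sum_{n_j\le x}a_j=\rho x+O(x^\beta)$, where $0\le\beta<1$. Broucke and Hilberdink showed that $|f(\sigma+it)|^2$ has the mean value $\sum_j a_j^2n_j^{-2\sigma}$ when $\sigma>\frac{1+\beta}{2}$, and they gave a sharp bound for the mean square when $\beta<\sigma\le\frac{1+\beta}{2}$. We deduce both results from a single inequality, proved in a few lines by Plancherel's theorem. The method also removes the separation hypothesis from a classical mean value theorem of Landau.
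\end{abstract}
\bigskip

\noindent
{\large {\bf 1. Introduction}}\nl
On a vertical line where a Dirichlet series $\sum_n a_nn^{-s}$ converges absolutely, its mean square is $\sum_n|a_n|^2n^{-2\sigma}$. It is an old problem, modelled on the Riemann zeta function, to decide on which other lines this remains true. For a \emph{general Dirichlet series} $\sum_j a_jn_j^{-s}$ there is the added difficulty that the $n_j$ may lie extremely close together. The results of Landau \cite{Landau}, and those of Drungilas, Garunk\v{s}tis and Novikas \cite{DGN} on Beurling zeta functions, exclude this by hypothesis. Broucke and Hilberdink \cite{BH} found that no such hypothesis is needed if the coefficients are positive and have a regular counting function. Their theorem has since been applied to zero-density estimates \cite{Broucke,Pintz}, and our purpose is to give it a short proof.

Throughout, $0<n_1<n_2<\cdots$ are real numbers tending to infinity. We are given coefficients $a_j>0$ and constants $\rho>0$, $0\le\beta<1$ such that
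\[
A(x):=\sum_{n_j\le x}a_j=\rho x+O(x^\beta)\qquad(x\ge1).\tag{1.1}
\]
The function $f(s)=\sum_{j=1}^\infty a_jn_j^{-s}$, defined at first for $\sigma=\Re s>1$, then extends analytically to $\sigma>\beta$, apart from a simple pole at $s=1$ (see (2.2) below). The result in question is \cite[Theorem 1.1]{BH}.
\medskip

\noindent
{\bf Theorem 1.1} [Broucke, Hilberdink]\nl
{\em Assume $(1.1)$.
\begin{enumerate}
\item[(a)] If $\sigma>\frac{1+\beta}{2}$, then\footnote{When $\sigma=1$ the integral is taken over $[1,T]$, because of the pole.}
\[
\lim_{T\to\infty}\frac1T\int_0^T|f(\sigma+it)|^2\,dt=\sum_{j=1}^\infty\frac{a_j^2}{n_j^{2\sigma}}<\infty.
\]
\item[(b)] If $\delta>0$, then uniformly for $\beta+\delta\le\sigma\le\frac{1+\beta}{2}$ and $T\ge2$,
\[
\frac1T\int_0^T|f(\sigma+it)|^2\,dt\ll_\delta\frac{T^{\frac{1+\beta-2\sigma}{1-\beta}}-1}{1+\beta-2\sigma},
\]
the quotient being read as $\log T$ at $\sigma=\frac{1+\beta}{2}$.
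\end{enumerate}}

\noindent
{\bf Remark 1}\, (i)\, The idea of our proof is as follows. By Plancherel's theorem, the mean square up to height $T$ is controlled by the increment $D(x)$ of the error term in (1.1) over the interval $(xe^{-1/T},x]$. This increment is $O(x^\beta)$, so $D^2\ll x^\beta|D|$ and only a \emph{first} moment is required. Positivity gives $D(x)\ge-\rho x/T$, which allows us to replace $|D|$ by $D$. The integral of $D$ itself telescopes.

(ii)\, The tools are classical. Inequality (2.4) below is Gallagher's lemma \cite[Lemma 1 and Theorem 1]{Gallagher}, written for a Mellin transform and proved in the same way. Applying Parseval's formula to an increment, and then bounding one factor by its supremum, is the device behind the theorems of Wiener \cite{Wiener} and Zygmund on Fourier series of functions of bounded variation (see \cite[Ch.\ III, \S9 and Ch.\ VI, \S3]{Zygmund}). The decomposition (2.2) is ordinary partial summation and is also used in \cite{BH}. Our contribution is to observe that these tools, with the one-sided bound for $D$, give all of Theorem 1.1.

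(iii)\, The closest later work that we know is by Garunk\v{s}tis and Putrius \cite{GP}, who adapt the method of \cite{BH} to prove (a) at $\sigma=1$ with the weaker error term $O(x(\log x)^{-1-\eps})$. They use Plancherel's theorem for the tail of the series. They apply it to the error term itself rather than to its increments, and they still need the off-diagonal analysis of \cite{BH}.
\medskip

For comparison we recall Landau's result \cite[Satz 37]{Landau}, which concerns complex coefficients and assumes that
\[
n_{j+1}-n_j\gg_\delta\exp(-n_j^\delta)\quad\text{for every }\delta>0.\tag{LC}
\]

\noindent
{\bf Theorem} [Landau]\nl
{\em Let $\sigma_c$ and $\sigma_a<\infty$ be the abscissae of convergence and of absolute convergence of $G(s)=\sum_jc_jn_j^{-s}$. Under {\rm (LC)}, the mean value of $|G(\sigma+it)|^2$ equals $\sum_j|c_j|^2n_j^{-2\sigma}$ whenever $\sigma>\frac{\sigma_c+\sigma_a}{2}$.}
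\medskip

\noindent
Bayart and Kouroupis \cite[Section 3]{BK} replaced (LC) by a weaker separation condition. We shall see that it can be dropped altogether.

Section 2 contains the proof of Theorem 1.1, followed by its extension to counting functions with logarithmic factors. Section 3 treats Landau's theorem. The proof of Theorem 1.1 does not depend on either supplement.
\medskip

\noindent
{\bf Notation}: We write $s=\sigma+it$ and $y_-=\max\{-y,0\}$, so that $|y|=y+2y_-$ for real $y$. Constants implied by $O$ and $\ll$ may depend on the given series. They do not depend on $N$ or $T$ unless a subscript says so.
\bigskip

\noindent
{\large {\bf 2. Proofs}}\nl
The proof in \cite{BH} compares $f$ with the partial sum
\[
f_N(s)=\sum_{n_j\le N}\frac{a_j}{n_j^s},
\]
where $N$ grows with $T$. It needs an asymptotic formula for the mean square of $f_N$, a separate upper bound for it, and an estimate for $f-f_N$. Each comes from a double sum or double integral cut into three ranges. We prove instead one estimate for the tail, which is strong enough to be used with $N$ \emph{fixed}. The partial sum then causes no difficulty.

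For $N\ge1$, put
\[
R_N(x)=A(x)-A(N)-\rho(x-N)\quad(x\ge N),\qquad R_N(x)=0\quad(0<x<N).
\]
By (1.1) and the positivity of the $a_j$,
\[
R_N(x)\ll x^\beta,\qquad\text{and}\qquad R_N(x)+\rho x\ \text{ is non-decreasing on }(0,\infty).\tag{2.1}
\]
For $\sigma>1$, partial summation gives
\[
f(s)=f_N(s)+\frac{\rho N^{1-s}}{s-1}+g_N(s),\qquad\text{where}\quad g_N(s)=s\int_N^\infty\frac{R_N(x)}{x^{s+1}}\,dx.\tag{2.2}
\]
As $g_N$ is analytic for $\sigma>\beta$, this formula continues $f$ to that half-plane.
\medskip

\noindent
{\bf Proposition 2.1}\nl
{\em Assume $(1.1)$ and fix $\sigma_0>\beta$. Uniformly for $\beta<\sigma\le\sigma_0$ and $N,T\ge1$,}
\[
\frac1T\int_0^T|g_N(\sigma+it)|^2\,dt\ll\int_N^\infty\frac{\min\{x,Tx^\beta\}}{x^{2\sigma-\beta+1}}\,dx.
\]

\noindent
{\em Proof.}\, Let $D(x)=R_N(x)-R_N(xe^{-1/T})$. This vanishes for $x<N$, and (2.1) shows that $D(x)\ll x^\beta$ and $D(x)\ge-\rho x/T$. A change of variable gives
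\[
\int_N^\infty\frac{D(x)}{x^{s+1}}\,dx=\frac{1-e^{-s/T}}{s}\,g_N(s)\qquad(\Re s>\beta).\tag{2.3}
\]
For $0\le t\le T$, the factor in front of $g_N(s)$ has real part
\[
\int_0^{1/T}e^{-\sigma u}\cos(tu)\,du\ge\frac{e^{-\sigma_0}\cos1}{T}.
\]
As a function of $t$, the left side of (2.3) is the Fourier transform of $D(e^u)e^{-\sigma u}\in L^1(\R)\cap L^2(\R)$. Plancherel's theorem therefore yields
\[
\frac1T\int_0^T|g_N(\sigma+it)|^2\,dt\ll T\int_N^\infty\frac{|D(x)|^2}{x^{2\sigma+1}}\,dx.\tag{2.4}
\]
Put $w=2\sigma-\beta$, so that $w>\beta$. Since $|D|^2\ll x^\beta|D|=x^\beta(D+2D_-)$, the right side of (2.4) is
\[
\ll\int_N^\infty\frac{TD(x)}{x^{w+1}}\,dx+2\int_N^\infty\frac{TD(x)_-}{x^{w+1}}\,dx.
\]
The second integral is of the required size, because the two bounds for $D$ give $TD(x)_-\ll\min\{x,Tx^\beta\}$. By (2.3) at $s=w$, the first equals
\[
\frac{1-e^{-w/T}}{w/T}\,g_N(w)\le|g_N(w)|\ll\int_N^\infty\frac{x^\beta}{x^{w+1}}\,dx,
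\]
and $x^\beta\le\min\{x,Tx^\beta\}$ for $x,T\ge1$.\bo

\noindent
{\em Proof of Theorem 1.1.}\, (a)\, Fix $\sigma>\frac{1+\beta}{2}$ and write $\|F\|_T=\bigl(\frac1T\int_1^T|F(\sigma+it)|^2\,dt\bigr)^{1/2}$. (For $\sigma\ne1$, the range $0\le t\le1$ does not affect the limit.) Bounding the minimum in Proposition 2.1 by $x$, we get
\[
\eps_N:=\sup_{T\ge1}\|g_N\|_T\ll_\sigma N^{\frac{1+\beta}{2}-\sigma}.
\]
Keep $N$ fixed and let $T\to\infty$. The middle term in (2.2) is $O_N(1/t)$, so its norm tends to $0$. Also $\|f_N\|_T^2\to S_N:=\sum_{n_j\le N}a_j^2n_j^{-2\sigma}$, since $f_N$ is a finite sum and $\int_1^T(n_k/n_j)^{it}\,dt$ is bounded in $T$ when $j\ne k$. By the triangle inequality,
\[
\sqrt{S_N}-\eps_N\le\liminf_{T\to\infty}\|f\|_T\le\limsup_{T\to\infty}\|f\|_T\le\sqrt{S_N}+\eps_N.
\]
In particular the upper limit is finite. Letting $N\to\infty$ proves (a).

(b)\, Take $N=1$. By (2.2), $f-g_1$ is bounded in the strip $\beta<\sigma\le\frac{1+\beta}{2}$. Put
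\[
\lambda=1+\beta-2\sigma\in[0,1),\qquad X=T^{\frac1{1-\beta}},\qquad I=\int_1^Xx^{\lambda-1}\,dx.
\]
The two entries of the minimum in Proposition 2.1 are equal at $x=X$, so
\[
\frac1T\int_0^T|f(\sigma+it)|^2\,dt\ll1+I+T\int_X^\infty x^{2\beta-2\sigma-1}\,dx=1+I+\frac{X^\lambda}{2(\sigma-\beta)}.
\]
As $I\ge\log2$ and $X^\lambda=1+\lambda I$, this is $\ll I/\delta$. Finally $I=(X^\lambda-1)/\lambda$ if $\lambda>0$, and $I=\frac{\log T}{1-\beta}$ if $\lambda=0$.\bo

\noindent
{\bf Remark 2}\, The derivation of (2.4) did not use positivity. For fixed $\sigma>0$ it applies to any complex-valued $R_N$ which vanishes on $(0,N)$ and satisfies $R_N(e^u)e^{-\sigma u}\in L^1(\R)\cap L^2(\R)$, with $g_N$ defined by the integral in (2.2).
\bigskip

\noindent
{\bf Generalization to logarithmic factors}\nl
Broucke and Hilberdink also consider, in \cite[Theorem 1.1+]{BH}, positive coefficients with
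\[
A(x)=M(x)+O(E(x))\quad(x\ge2),\qquad M(x)=xP(\log x),\quad E(x)=x^\beta(\log x)^q,\tag{1.1+}
\]
where $P$ is a real polynomial of degree $d$ and $q\in\R$. For $N\ge2$ we now take $R_N(x)=(A-M)(x)-(A-M)(N)$ if $x\ge N$, and $R_N(x)=0$ otherwise. Then (2.2) holds with its middle term replaced by the continuation of $\int_N^\infty x^{-s}M'(x)\,dx$. That function is $N^{1-s}$ times a polynomial in $\frac1{s-1}$ without constant term, so it is negligible for the same reasons as before.
\medskip

\noindent
{\bf Proposition 2.1+}\nl
{\em Assume $(1.1+)$ and fix $\sigma>\beta$. For $N\ge2$ and $T\ge1$,}
\[
\frac1T\int_0^T|g_N(\sigma+it)|^2\,dt\ll_\sigma\int_N^\infty\min\{x(\log x)^d,\,TE(x)\}\frac{E(x)}{x^{2\sigma+1}}\,dx.
\]

\noindent
{\em Proof.}\, For $x\ge N$, $D(x)$ is the increment of $A-M$ between $\max\{N,xe^{-1/T}\}$ and $x$. Hence $D(x)\ll E(x)$ and $TD(x)_-\ll\min\{x(\log x)^d,TE(x)\}$. With $W(x)=E(x)x^{-2\sigma}$, the right side of (2.4) is $\ll T\int_N^\infty(D+2D_-)W\,\frac{dx}{x}$, and the part involving $D_-$ is as claimed. Since $xW'(x)\ll W(x)$, the other part is
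\[
T\int_N^\infty R_N(x)\bigl(W(x)-W(xe^{1/T})\bigr)\frac{dx}{x}\ll\int_N^\infty\bigl(E(x)+E(N)\bigr)W(x)\frac{dx}{x}\ll\int_N^\infty E(x)W(x)\frac{dx}{x}.
\]
In the last step we used $E(N)\int_N^\infty W\frac{dx}{x}\ll E(N)W(N)\ll\int_N^{2N}EW\frac{dx}{x}$. It remains to note that $E(x)\ll\min\{x(\log x)^d,TE(x)\}$.\bo

\noindent
{\bf Theorem 1.1+}\nl
{\em Assume $(1.1+)$.
\begin{enumerate}
\item[(a)] The formula of Theorem 1.1(a) holds for $\sigma>\frac{1+\beta}{2}$. If $d+q<-1$, it also holds for $\sigma=\frac{1+\beta}{2}$.
\item[(b)] For fixed $\sigma\in(\beta,\frac{1+\beta}{2})$,
\[
\frac1T\int_0^T|f(\sigma+it)|^2\,dt\ll_\sigma T^{\frac{1+\beta-2\sigma}{1-\beta}}(\log T)^{\tau},\qquad\tau=\frac{2(1-\sigma)q+2(\sigma-\beta)d}{1-\beta}.
\]
If $\sigma=\frac{1+\beta}{2}$ and\footnote{No condition on $d+q$ is stated in \cite{BH}, but part (a) shows that one is needed.} $d+q>-1$, the left side is $\ll(\log T)^{d+q+1}$.
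\end{enumerate}}

\noindent
{\em Proof.}\, In (a) we have $\eps_N^2\ll\int_N^\infty x^{\beta-2\sigma}(\log x)^{d+q}\,dx\to0$, and we conclude as before. In (b), let $T$ be large, take $N=2$, and split the integral of Proposition 2.1+ at the point $X$ given by $X^{1-\beta}=T(\log T)^{q-d}$. With $\lambda=1+\beta-2\sigma$, the mean square is
\[
\ll_\sigma1+\int_2^Xx^{\lambda-1}(\log x)^{d+q}\,dx+X^\lambda(\log T)^{d+q}.
\]
For $\lambda>0$ this has the order of its last term, which equals $T^{\lambda/(1-\beta)}(\log T)^\tau$. For $\lambda=0$ and $d+q>-1$ it is $\ll(\log T)^{d+q+1}$.\bo

The proofs of Proposition 2.1+ and of (a) remain valid when $\beta=\sigma=1$, $P$ is constant and $q<-1$. Indeed, $R_N(e^u)e^{-u}\ll u^q$ for $u\ge\log N$, so Remark 2 applies, and (2.2) extends $f$ continuously to $\sigma\ge1$, $s\ne1$. This recovers the result \cite[Theorem 1]{GP} mentioned in Remark 1(iii).
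\bigskip

\noindent
{\large {\bf 3. Landau's theorem without separation}}\nl
For complex coefficients there is no one-sided bound for $D$, but absolute convergence controls its first moment directly. We have not seen the resulting statement elsewhere.
\medskip

\noindent
{\bf Theorem 3.1}\nl
{\em Let $G(s)=\sum_jc_jn_j^{-s}$ have complex coefficients, abscissa of convergence $\sigma_c$, and abscissa of absolute convergence $\sigma_a<\infty$. Then, with no condition on the gaps between the $n_j$,}
\[
\lim_{T\to\infty}\frac1T\int_0^T|G(\sigma+it)|^2\,dt=\sum_{j=1}^\infty\frac{|c_j|^2}{n_j^{2\sigma}}<\infty\qquad\Bigl(\sigma>\frac{\sigma_c+\sigma_a}{2}\Bigr).
\]

\noindent
{\em Proof.}\, Choose $b\in(\sigma_c,\sigma)$ with $2\sigma-b>\sigma_a$. On replacing $c_j$ by $c_jn_j^{-b}$ and $\sigma$ by $\sigma-b$, we may assume that $\sigma>0$ and that both $\sum_jc_j$ and $\sum_j|c_j|n_j^{-2\sigma}$ converge. Then $R_N(x)=\sum_{N<n_j\le x}c_j$ is bounded uniformly in $N$ and $x$, and partial summation gives
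\[
G(s)=\sum_{n_j\le N}\frac{c_j}{n_j^s}+g_N(s)\qquad(\Re s>0),
\]
with $g_N$ defined by the integral in (2.2). Here $D(x)$ is the sum of those $c_j$ for which $n_j>N$ and $n_j\le x<n_je^{1/T}$. It is bounded, so $|D|^2\ll|D|$. By (2.4) and Remark 2, for all $N,T\ge1$,
\[
\frac1T\int_0^T|g_N(\sigma+it)|^2\,dt\ll_\sigma\sum_{n_j>N}|c_j|\,T\int_{n_j}^{n_je^{1/T}}\frac{dx}{x^{2\sigma+1}}\le\sum_{n_j>N}\frac{|c_j|}{n_j^{2\sigma}}.
\]
The last sum tends to $0$ as $N\to\infty$, and the triangle inequality finishes the proof as in Theorem 1.1(a).\bo

\end{document}
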